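\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Trace asymptotics and the corner law]{Trace asymptotics for symbols with
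point singularities and the corner law for Dirac fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated convolution operators on dilated polytopes are studied for matrix
symbols with finitely many point singularities. A Szeg\H{o} type trace expansion
is obtained down to the constant term. It contains a logarithm whose coefficient
is determined by limit operators attached to the singular points. The logarithmic
term is also established for the von Neumann entropy of Dirac and Weyl
semimetals in dimensions two and three, and for R\'enyi entropies above a sharp
threshold. In the plane this proves the corner law for lattice Dirac fermions,
in particular for graphene.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{CHL}, Casini, Huerta and Leitao studied the entanglement entropy of
massless Dirac fermions in a planar region with corners. Let $P$ be the Fermi
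projection of a periodic Hamiltonian on $\ell^2(\Z^2;\C^N)$ whose bands meet the
Fermi level only in finitely many Dirac points $\kappa$; graphene at half filling
is the standard example. Let $\chi_L$ be the characteristic function of the
dilate $L\Omega$ of a polygon. The R\'enyi entropy of index $\alpha>0$ is
\[
 S_\alpha(L)=\Tr h_\alpha(\chi_LP\chi_L),\qquad
 h_\alpha(x)=\frac{\log(x^\alpha+(1-x)^\alpha)}{1-\alpha},
\]
where $h_1(x)=-x\log x-(1-x)\log(1-x)$ gives the von Neumann entropy. The
\emph{corner law} is the prediction that
\begin{equation}\label{eq:law}
 S_\alpha(L)=c_1L-\sum_\kappa\sum_v\fa_\alpha(\theta_{\kappa,v})\log L+\ldots,
 \qquad L\to+\infty .
\end{equation}
Here $\theta_{\kappa,v}$ is the angle at the vertex $v$, measured in the metric
defined by the cone at $\kappa$. The constant $c_1$ depends on the model, while
the function $\fa_\alpha$ should be the same for all models.

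Corner terms of this kind go back to \cite{FM,CH}. They have been investigated by
field-theoretic and numerical methods in many papers, for instance
\cite{BMW,Helmes}, and \cite{Bednik} in three dimensions. If $h_\alpha$ is
replaced by $x(1-x)$, the trace is a double sum that can be evaluated directly
\cite{HLM,ESW}.

Mathematically, \eqref{eq:law} is a Szeg\H{o} type formula. For smooth symbols
there are complete expansions without logarithms, on smooth domains
\cite{Widom} as well as on cubes and polygons \cite{Diet,Pfirsch}. A jump along a
hypersurface produces a term $L^{d-1}\log L$ in dimension $d$ \cite{Sob,LSS}. A
Dirac point lies between these two cases. For the regularized Dirac operator in
the continuum, the leading area law is treated in \cite{FLS,BM}. The closest
earlier work known to us is that of Bollmann \cite{Boll} on this operator and
$d$-dimensional cubes. For analytic test functions he obtains $d$ terms with an
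error $O(\log L)$, and he identifies the logarithmic term for polynomials of degree
at most three. We are not aware of a proof of \eqref{eq:law} for any $\alpha$.

Our starting point is an idea of Seiler \cite{Seil25}, see also \cite{Seil22}. To
construct resolvents of Shubin operators, he admits homogeneous
parameter-dependent symbols that are singular at the pole of the parameter sphere,
provided they are smooth in polar coordinates there. The leading Taylor
coefficient, the \emph{angular symbol}, is the principal symbol of a \emph{limit
operator}, which describes the family at bounded frequencies. Logarithms in the
trace come from the frequencies between $1$ and the parameter. Now, if $a$ is the
symbol of $P$, then $a(\kappa+\xi/L)$ is homogeneous in $(\xi,L)$ and has exactly
this type of singularity at $(0,1)$. The limit operator is the angular symbol,
quantized and compressed to $\Omega$.

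Because of the sharp cut-off, the calculus of \cite{Seil25} itself does not apply,
so we carry out the scheme on kernels. We truncate the kernel at a distance
$\ell$. The short-range part gives a trace that is exactly polynomial in $L$. The
effect of the long-range part converges to a relative trace of the limit
operators. Matching these two descriptions over all scales gives:
\begin{itemize}
\item For every Hermitian symbol with such point singularities, on the lattice or
in the continuum, every polytope in dimension $d\ge2$, and every smooth test
function, the trace equals
\[
 c_dL^d+\ldots+c_1L+B\log L+c_0+o(1),
\]
and $B$ depends on the symbol only through its angular symbols.
\end{itemize}
This is Theorem \ref{thm:smooth}. On the lattice, the vertices are lattice points
and $L$ is an integer. The picture that every scale contributes the same amount to
a corner is familiar in physics, cf.\ \cite{Swingle}.

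The functions $h_\alpha$ are in general singular at both ends of the spectrum. To
reach them we prove an estimate that separates the low tangential frequencies on
the faces from the rest of the system. It leads to Theorems \ref{thm:entropy},
\ref{thm:corner} and \ref{thm:positive}:
\begin{itemize}
\item For Fermi projections on $\Z^d$ with conical points and $\alpha>(d-2)/2$, the
same expansion holds for $S_\alpha(L)$, with $c_d=0$ and with error
$O((\log L)^{d-1-2\alpha+\eps})$. This includes the von Neumann entropy for $d=2,3$.
The threshold $(d-2)/2$ cannot be lowered.
\item The corner law \eqref{eq:law} holds for all $\alpha>0$, with a universal
function $\fa_\alpha$. The omitted terms are $o(\log L)$, and they converge to a
constant if $\alpha>1/2$.
\item For $0<\alpha\le1$ we have $\fa_\alpha(\theta)>0$ whenever $\theta\ne\pi$.
\end{itemize}
We define $\fa_\alpha$ through the limit operators. We do not derive the
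differential equations by which it is evaluated in \cite{CHL}. Nor do we determine
the sign of the logarithmic term when $\alpha>1$ or $d\ge3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symbols with point singularities}\label{sec:symbols}

Throughout, $d\ge2$ and $X$ is either $\Z^d$ or $\R^d$. Its dual $\wh X$ is
$\T^d=\R^d/2\pi\Z^d$ or $\R^d$, respectively. Integrals over $\Z^d$ are sums. A set
and the operator of multiplication by its characteristic function are related by
the notation $F\mapsto1_F$.

\subsection{Angular symbols}

\begin{definition}\label{def:symbol}
Let $Z\subset\wh X$ be finite and non-empty. A smooth function $a$ on
$\wh X\setminus Z$ with values in the Hermitian $N\times N$ matrices is called
\emph{admissible} if, for every $\kappa\in Z$, the function
$(r,\phi)\mapsto a(\kappa+r\phi)$ extends smoothly to
$[0,r_0)\times\mathbb S^{d-1}$ for some $r_0>0$. If $X=\R^d$, we also require that
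$a$ and all its derivatives decrease rapidly at infinity. The \emph{angular symbol}
at $\kappa$ is
\[
 a_\kappa(\xi)=\lim_{r\to0+}a(\kappa+r\xi),\qquad\xi\in\R^d\setminus\{0\}.
\]
\end{definition}

The angular symbol is smooth and homogeneous of degree $0$. Near $\xi=0$,
\begin{equation}\label{eq:taylor}
 |\partial^\beta(a(\kappa+\xi)-a_\kappa(\xi))|\lesssim|\xi|^{1-|\beta|}
\end{equation}
for all multi-indices $\beta$. For $\beta=0$ this holds on all of $\R^d$, since $a$
is bounded. The main examples are Fermi projections with conical points.

\begin{lemma}\label{lem:fermi}
Let $H$ be a smooth Hermitian matrix function on $\T^d$, invertible outside $Z$.
Suppose that for $\kappa\in Z$ and $\xi\ne0$ the compression $H_\kappa(\xi)$ of
$\xi\cdot\nabla H(\kappa)$ to $\ker H(\kappa)$ is invertible. Then
$a=1_{(-\infty,0)}(H)$ is admissible, and $a_\kappa$ is the direct sum of
$1_{(-\infty,0)}(H_\kappa)$ and a constant projection.
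\end{lemma}
\begin{proof}
Near $\kappa$, conjugate $H$ by a smooth unitary, equal to $1$ at $\kappa$, that
makes it block diagonal with respect to $\ker H(\kappa)$ and its orthogonal
complement. The second block is invertible. The first block, evaluated at
$\kappa+r\phi$, has the form $r\wt H(r,\phi)$ with $\wt H$ smooth and
$\wt H(0,\phi)=H_\kappa(\phi)$. The claim follows because the negative spectral
projection of an invertible Hermitian matrix depends smoothly on the matrix.
\end{proof}

From now on $a$ is admissible. Let $A=a(D)$ be the associated operator on
$L^2(X;\C^N)$ and let $K$ be its convolution kernel. The operator
$A^\kappa=a_\kappa(D)$ always acts on $L^2(\R^d;\C^N)$. Away from the origin its
kernel $K_\kappa^\infty$ is smooth and homogeneous of degree $-d$.

\begin{lemma}\label{lem:kernel}
We have $K(x)=\sum_{\kappa\in Z}e^{i\kappa x}K_\kappa(x)$ with
$K_\kappa\in C^\infty(\R^d)$ and
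\[
 |\partial^\beta K_\kappa(x)|\lesssim\spk{x}^{-d-|\beta|},\qquad
 |\partial^\beta(K_\kappa-K^\infty_\kappa)(x)|\lesssim|x|^{-d-1-|\beta|}\quad(x\ne0).
\]
\end{lemma}
\begin{proof}
Let $\omega$ be a cut-off function with small support, equal to $1$ near $0$. Take
for $K_\kappa$ the inverse Fourier transform of $\omega\,a(\kappa+\cdot)$. If $u$
has compact support and $|\partial^\beta u|\lesssim|\xi|^{\nu-|\beta|}$ with
$\nu\ge0$, a dyadic decomposition gives
$|\partial^\beta\check u|\lesssim\spk{x}^{-d-\nu-|\beta|}$. We use this with $\nu=0$
and, by \eqref{eq:taylor}, with $\nu=1$. The transform of $(1-\omega)a_\kappa$
decreases rapidly at infinity, with all derivatives, so both estimates follow. The
remaining part of $K$ is the restriction to $X$ of a Schwartz function and can be
absorbed in one of the $K_\kappa$.
\end{proof}

\subsection{Truncated kernels}

Fix a real radial function $\varphi\in C_c^\infty(\{|x|<1\})$ that equals $1$ near
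$0$. Let $A_\ell$ be the operator with kernel $\varphi(x/\ell)K(x)$. Its symbol is
\begin{equation}\label{eq:smoothed}
 (2\pi)^{-d}\int_{\R^d}\wh\varphi(\zeta)\,a(\xi-\zeta/\ell)\,d\zeta .
\end{equation}
Define $A^\kappa_\ell$ in the same way from $a_\kappa$. All these operators are
self-adjoint, and their norms are at most
$M:=(2\pi)^{-d}\|\wh\varphi\|_{L^1}\max(1,\|a\|_\infty)$.

For $0<\sigma\le1$ and a compact operator $T$ with singular values $s_j(T)$, put
\[
 [T]_\sigma=\sum_js_j(T)^\sigma .
\]
We shall use freely that $[T+T']_\sigma\le[T]_\sigma+[T']_\sigma$, see \cite{Rot},
and that $[UTU']_\sigma\le\|U\|^\sigma\|U'\|^\sigma[T]_\sigma$.

\begin{lemma}\label{lem:schatten}
If $\ell\ge1$ and $F\subset X$ has diameter at most $\ell$, then
$[(A-A_\ell)1_F]_\sigma\lesssim1$, uniformly in $\ell$ and $F$. If $F$ has diameter
at most $1$, then also $[A1_F]_\sigma\lesssim1$.
\end{lemma}
\begin{proof}
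The kernel of $A-A_\ell$ is $\sum_\kappa e^{i\kappa x}G_\kappa(x)$ with
$|\partial^\beta G_\kappa(x)|\lesssim(\ell+|x|)^{-d-|\beta|}$. Fix $z\in F$. Multiply
$G_\kappa(x-y)$ by a cut-off function of $(y-z)/\ell$ and expand in a Fourier series
in $y$. For $y\in F$ and every $q$ we get
\[
 G_\kappa(x-y)=\sum_{n\in\Z^d}u_n(x)e^{iny/\ell},\qquad
 |u_n(x)|\lesssim\spk{n}^{-q}(\ell+|x-z|)^{-d}.
\]
The $n$-th term defines an operator of rank at most $N$ and of norm
$\lesssim\spk n^{-q}\ell^{-d/2}\ell^{d/2}$. Choose $q>d/\sigma$. The second claim is
proved in the same way, with $G_\kappa=K_\kappa$ and $\ell=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polytopes and local densities}\label{sec:polytopes}

Let $\cK$ be a finite simplicial complex in $\R^d$ with vertices in $X$. By a
\emph{polytope} we mean a union $\Omega$ of relatively open simplices of $\cK$. It
need not be convex or closed. The dilation parameter $L$ ranges over $\N$ if
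$X=\Z^d$ and over $[1,+\infty)$ if $X=\R^d$. Below, constants may depend on $a$,
$\Omega$, $\varphi$ and on exponents such as $\sigma$ and $\eps$. Unless indicated,
they do not depend on scales or on test functions.

For a vertex $v$, let $\tau_v$ be the barycentric coordinate at $v$. It is a
piecewise linear function on the compact polyhedron $|\cK|$, hence Lipschitz
continuous.

\begin{lemma}\label{lem:cones}
There exists $c\in(0,1]$ with the following properties.
\begin{itemize}
\item[a)] For each vertex $v$ there is a dilation invariant set $\Gamma_v$ such
that, for every $z\in|\cK|$, the sets $\Omega$ and $v+\Gamma_v$ coincide in the open
ball of radius $c\tau_v(z)$ around $z$.
\item[b)] If $F$ is an open $(d-1)$-simplex and $z\in F$, the open ball of radius
$c\dist(z,\partial F)$ around $z$ meets no other simplex of dimension less than $d$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $1/c$ be a Lipschitz constant for all $\tau_v$. Then the ball in a) misses every
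closed simplex that does not contain $v$. Applying this to all vertices of $F$
gives b), after decreasing $c$.

Now let $\fs$ be a closed simplex containing $v$, and let $w\notin\fs$ lie in the cone
over $\fs$ with apex $v$. Then $w=v+\mu(w'-v)$ with $\mu>1$, $w'\in\fs$ and
$\tau_v(w')=0$. If $\tau_v(z)>0$, the point $z'=v+(z-v)/\mu$ lies in $|\cK|$ and
$\tau_v(z')\ge\tau_v(z)$. Hence $|z-w|=\mu|z'-w'|\ge c\tau_v(z)$. So $\fs$ coincides
with its cone in the ball. Since $1_\Omega$ is a linear combination of
characteristic functions of closed simplices, a) follows.
\end{proof}

A \emph{local density of range} $\rho\ge1$ is a family of bounded measurable
functions $\varrho_L$ on $L\Omega\cap X$ such that $\varrho_L(x)$ depends only on the
set $(L\Omega-x)\cap\{|y|<\rho\}$. The next proof adapts the usual proof of
Ehrhart's theorem, cf.\ \cite[Chapter 3]{BR}.

\begin{lemma}\label{lem:ehrhart}
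There exists $C_0\in d\N$, depending only on $\cK$, such that for every local density
of range $\rho$ the integral $\int_{L\Omega\cap X}\varrho_L$ is a polynomial in $L$ of
degree at most $d$ for $L\ge C_0\rho$.
\end{lemma}
\begin{proof}
It suffices to integrate over $L\fs$, where $\fs\subset\Omega$ is an open simplex with
vertices $v_0,\ldots,v_m$. Write $x=\sum t_jv_j$ and $L=\sum t_j$ with $t_j>0$. By
Lemma \ref{lem:cones}.a), in the ball $\{|y|<ct_i\}$ the set $L\Omega-x$ coincides with
\[
 \Gamma_{v_i}-\sum_{j\ne i}t_j(v_j-v_i),
\]
which does not involve $t_i$. Thus the density depends only on the numbers
$\min(t_i,t_*)$, where $t_*=\lceil\rho/c\rceil$.

Let $L\ge(d+1)(t_*+1)$. Then $I=\{i\mid t_i>t_*\}$ is never empty. Fix $I$ and the
$t_j$ with $j\notin I$; this fixes the value of the density. If $X=\R^d$, only $m=d$
matters. The remaining variables then fill a simplex whose volume is a constant
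multiple of $(L-|I|t_*-\sum_{j\notin I}t_j)^{|I|-1}$.

If $X=\Z^d$, the condition $(x,L)\in\Z^{d+1}$ means that $t\in p+\N_0^{m+1}$, where $p$
runs through a finite subset of $(0,1]^{m+1}$. Fix $p$ as well. The number of
remaining choices is $\binom{L-L'+|I|-1}{|I|-1}$, with an integer
$L'\le(d+1)(t_*+1)$ independent of $L$.

In both cases, integration or summation over the fixed data gives a polynomial.
\end{proof}

Polynomial approximations on different scales will be matched as follows.

\begin{lemma}\label{lem:matching}
Let $L_0\in d\N$ and $L_n=2^nL_0$. Let $\Psi$ be a function of $L$, and let
$Q_n(L)=\sum_{j=0}^dQ_{n,j}L^j$ satisfy $|\Psi(L)-Q_n(L)|\le\eps_n$ for
$L_n\le L\le4L_n$, where $\eps_0\ge\eps_1\ge\ldots$ Then
\[
 |Q_{n+1,j}-Q_{n,j}|\lesssim\eps_nL_n^{-j}.
\]
The limits $c_j=\lim_nQ_{n,j}$ exist for $j\ge1$, and
\[
 \Big|\Psi(L)-\sum_{j=1}^dc_jL^j-Q_{n,0}\Big|\lesssim\eps_n,\qquad L_n\le L\le4L_n .
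\]
The constants depend only on $d$.
\end{lemma}
\begin{proof}
We have $|Q_{n+1}-Q_n|\le2\eps_n$ at the integers $(2+i/d)L_n$, $0\le i\le d$. Lagrange
interpolation gives the first estimate. Summing it, we find
$|c_j-Q_{n,j}|\lesssim\eps_nL_n^{-j}$ for $j\ge1$, which gives the second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit operators and the trace expansion}\label{sec:limit}

Put $\chi_L=1_{L\Omega\cap X}$ and
\[
 W_L=\chi_LA\chi_L,\qquad W_{L,\ell}=\chi_LA_\ell\chi_L .
\]
By Lemma \ref{lem:schatten} these operators are of trace class, and
$[W_L]_1\lesssim L^d$. For $f(0)=0$ we write $S_f(L)=\Tr f(W_L)$ and
$S_f(L,\ell)=\Tr f(W_{L,\ell})$.

For $k\in\N$ let $\cP_k$ be the space of real polynomials of degree at most $k$ that
vanish at $0$, with the norm $\|f\|=\max_{[-M,M]}|f|$. If $f\in\cP_k$ and $\ell\ge1$,
the matrix trace of the kernel of $f(W_{L,\ell})$ on the diagonal is a local density
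of range $k\ell$. Hence
\begin{equation}\label{eq:short}
 S_f(L,\ell)=\sum_{j=0}^dp_j(\ell)L^j,\qquad L\ge C_0k\ell .
\end{equation}

\subsection{Convergence to the limit operators}

The \emph{limit operator} at $\kappa$ is $W^\kappa=1_\Omega A^\kappa1_\Omega$. Let also
$W^\kappa_r=1_\Omega A^\kappa_r1_\Omega$. These operators are in general not compact.
Their difference, however, is the compression to $\Omega$ of an operator whose kernel
is smooth in all variables, including $r>0$. So for a polynomial $f$,
\[
 \Phi_\kappa(R)=\Tr\big(f(W^\kappa)-f(W^\kappa_{1/R})\big),\qquad R>0,
\]
is a well-defined smooth function. It depends on $a$ only through $a_\kappa$.

\begin{proposition}\label{prop:limit}
Let $\delta=1/(4d)$. There is a constant $C$ such that, for $f\in\cP_k$,
$1\le\ell\le L$ and $R=L/\ell$, we have $|\Phi_\kappa(R)|\le Ck^2R^C\|f\|$ and
\[
 \Big|S_f(L)-S_f(L,\ell)-\sum_{\kappa\in Z}\Phi_\kappa(R)\Big|
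 \le CR^C\min\big(k^2,C^kL^{-\delta}\big)\|f\| .
\]
\end{proposition}
\begin{proof}
Choose $\psi\in C_c^\infty(\R^d)$ equal to $1$ on $\Omega-\Omega$, and put
\begin{align*}
 G_{\kappa,L}(z)&=\psi(z)(1-\varphi(Rz))L^dK_\kappa(Lz),\\
 G_{\kappa,\infty}(z)&=\psi(z)(1-\varphi(Rz))K^\infty_\kappa(z).
\end{align*}
Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:G}
 \int\spk\zeta^2|\wh G_{\kappa,\infty}|\,d\zeta\lesssim R^C,\qquad
 \int|\wh G_{\kappa,L}-\wh G_{\kappa,\infty}|\,d\zeta\lesssim R^CL^{-1}.
\end{equation}
With the standard basis $\mathbf e_\mu$ of $\C^N$, let
\[
 e^{L}_{\kappa,\zeta,\mu}(x)=L^{-d/2}\chi_L(x)e^{i(\kappa+\zeta/L)x}\mathbf e_\mu,\qquad
 e_{\zeta,\mu}(z)=1_\Omega(z)e^{i\zeta z}\mathbf e_\mu .
\]
By Fourier inversion,
\begin{equation}\label{eq:rank-one}
 W_L-W_{L,\ell}=(2\pi)^{-d}\sum_{\kappa,\mu,\nu}\int
 \wh G^{\mu\nu}_{\kappa,L}(\zeta)\,
 (\,\cdot\,,e^L_{\kappa,\zeta,\nu})\,e^L_{\kappa,\zeta,\mu}\,d\zeta .
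\end{equation}
The operator $W^\kappa-W^\kappa_{1/R}$ has the analogous representation with
$\wh G_{\kappa,\infty}$ and $e_{\zeta,\mu}$. Both therefore have trace norm
$\lesssim R^C$. For self-adjoint $U,U'$ of norm at most $M$, differentiation along the
segment from $U'$ to $U$ gives
\[
 |\Tr(f(U)-f(U'))|\le\|f'\|\,[U-U']_1 .
\]
Since $\|f'\|\le k^2\|f\|$ by Markov's inequality, the two bounds with $k^2$ follow.

For the remaining bound fix $\kappa$ and define a contraction $E:L^2(\R^d)\to L^2(X)$ by
\[
 Eu(x)=L^{-d/2}e^{i\kappa x}\int_{[0,1]^d}u\Big(\frac{x+y}L\Big)\,dy .
\]
Let $\|\cdot\|_*$ be the norm of $H^{1/4}(\R^d)$. We claim that
\begin{align}
 \|AEu-EA^\kappa u\|+\|A_\ell Eu-EA^\kappa_{1/R}u\|
   &\lesssim RL^{-\delta}\|u\|_*,\label{eq:E1}\\
 |(Eu,Ew)-(u,w)|&\lesssim L^{-\delta}\|u\|_*\|w\|_*,\label{eq:E2}\\
 \|\chi_LEu-E1_\Omega u\|&\lesssim L^{-\delta}\|u\|_* .\label{eq:E3}
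\end{align}
In the first two estimates we may discard the frequencies $|\zeta|>L^{1/2}$ of $u$ and
$w$, at the cost of errors of relative size $L^{-1/8}\le L^{-\delta}$. Then $\wh{Eu}$ is
supported within $L^{-1/2}$ of $\kappa$, and there
\[
 \wh{Eu}(\kappa+\xi)=L^{d/2}\,\wh u(L\xi)\int_{[0,1]^d}e^{i\xi y}\,dy .
\]
This gives \eqref{eq:E2}. By \eqref{eq:taylor}, \eqref{eq:smoothed} and homogeneity, the
symbol of $A_\ell$ at $\kappa+\xi$ and that of $A^\kappa_{1/R}$ at $L\xi$ differ by
$O(|\xi|+R/L)$. The same holds for $A$ and $A^\kappa$. This gives \eqref{eq:E1}. The
left-hand side of \eqref{eq:E3} is at most the $L^2$-norm of $u$ on the
$\sqrt d/L$-neighborhood of $\partial\Omega$. This set has measure $O(1/L)$, so
\eqref{eq:E3} follows from the inequalities of H\"older and Sobolev.

The characteristic function of a half-space is a bounded multiplier on $H^{1/4}$, see
\cite{Str}, and hence so is $1_\Omega$. Thus $W^\kappa$ and $W^\kappa_r$ are bounded on
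$H^{1/4}$, uniformly in $r$. Let $U$ be a product of at most $k$ factors $W_L$ or
$W_{L,\ell}$, and let $U^\kappa$ be the corresponding product of $W^\kappa$ and
$W^\kappa_{1/R}$. Telescoping with \eqref{eq:E1} and \eqref{eq:E3} yields
\[
 \|UEu-EU^\kappa u\|\le C^kRL^{-\delta}\|u\|_* .
\]
Moreover $\|e_{\zeta,\mu}\|_*\lesssim\spk\zeta$ and
$\|e^L_{\kappa,\zeta,\mu}-Ee_{\zeta,\mu}\|\lesssim\spk\zeta L^{-1/2}$. Together with
\eqref{eq:E2} this shows
\[
 \big|(Ue^L_{\kappa,\zeta,\mu},e^L_{\kappa,\zeta,\nu})
   -(U^\kappa e_{\zeta,\mu},e_{\zeta,\nu})\big|\le C^kRL^{-\delta}\spk\zeta^2 .
\]
By \eqref{eq:G} and \eqref{eq:rank-one},
\[
 \Big|\Tr U(W_L-W_{L,\ell})-\sum_\kappa\Tr U^\kappa(W^\kappa-W^\kappa_{1/R})\Big|
 \le C^kR^CL^{-\delta}.
\]
Finally,
$\Tr(W_L^j-W_{L,\ell}^j)=\sum_{i<j}\Tr W_{L,\ell}^{j-1-i}W_L^i(W_L-W_{L,\ell})$, and
likewise for the limit operators. As the coefficients of $f$ are bounded by
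$C^k\|f\|$, the proof is complete.
\end{proof}

The logarithm is already present in $\Phi_\kappa$.

\begin{lemma}\label{lem:Phi}
For $f\in\cP_k$ there are numbers $B_\kappa(f)$ and $q_{\kappa,j}$ such that
\[
 \Phi_\kappa(R)=B_\kappa(f)\log R+\sum_{j=0}^dq_{\kappa,j}R^j,\qquad R\ge C_0k .
\]
Moreover, $|B_\kappa(f)|\le Ck^C\|f\|$.
\end{lemma}
\begin{proof}
We may assume $X=\R^d$, $Z=\{0\}$ and $a=\varphi a_\kappa$, as this does not change
$\Phi_\kappa$. For $\lambda>1$ and $R\ge\lambda$, Proposition \ref{prop:limit} gives
\[
 \Phi_\kappa(R)-\Phi_\kappa(R/\lambda)
 =\lim_{\ell\to+\infty}\big(S_f(R\ell,\lambda\ell)-S_f(R\ell,\ell)\big).
\]
By \eqref{eq:short}, this is a polynomial in $R$ of degree at most $d$ for
$R\ge\lambda C_0k$. Divide by $\lambda-1$ and let $\lambda\to1$. It follows that
$R\Phi_\kappa'(R)$ is such a polynomial for $R>C_0k$, and integration gives the formula.
All norms on the span of $\log t,1,t,\ldots,t^d$ in $C[1,2]$ are equivalent. Hence
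$|B_\kappa(f)|$ is bounded by a multiple of the maximum of $|\Phi_\kappa|$ on
$[C_0k,2C_0k]$.
\end{proof}

\subsection{Trace expansions for smooth test functions}

\begin{proposition}\label{prop:poly}
Let $f\in\cP_k$ and $B(f)=\sum_\kappa B_\kappa(f)$. Then
\begin{equation}\label{eq:expansion}
 S_f(L)=\sum_{j=1}^dc_j(f)L^j+B(f)\log L+c_0(f)+r_f(L)
\end{equation}
for all $L\ge1$, where
\[
 |c_j(f)|\le Ck^C\|f\|,\qquad |r_f(L)|\le C\min\big(k^C,C^kL^{-\delta}\big)\|f\| .
\]
In terms of the coefficients in \eqref{eq:short},
\begin{equation}\label{eq:coefficients}
 c_j(f)=\lim_{n\to+\infty}p_j(2^n)\quad(j\ge1),\qquad
 B(f)=\lim_{n\to+\infty}\frac{p_0(2^n)}{\log2^n}.
\end{equation}
\end{proposition}
\begin{proof}
Assume $\|f\|=1$. Put $L_0=C_0k$, $\Psi(L)=S_f(L)-B(f)\log L$ and
\[
 Q_n(L)=\sum_{j=0}^d\Big(p_j(2^n)+2^{-nj}\sum_\kappa q_{\kappa,j}\Big)L^j-B(f)\log2^n .
\]
Use \eqref{eq:short}, Proposition \ref{prop:limit} and Lemma \ref{lem:Phi} with
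$\ell=2^n$. They show that Lemma \ref{lem:matching} applies with
$\eps_n=Ck^C\min(1,C^k2^{-n\delta})$. This sequence is summable, so also
$c_0(f)=\lim_nQ_{n,0}$ exists. We obtain \eqref{eq:coefficients} and
\[
 |r_f(L)|\lesssim\sum_{m\ge n}\eps_m\lesssim k^C\min\big(k,C^k2^{-n\delta}\big),
 \qquad L_n\le L\le4L_n .
\]
Since $2^{-n}\le4C_0k/L$, this is the claimed bound for $L\ge L_0$, with a larger $C$.

We also have $|S_f(L)|\le\|f'\|[W_L]_1\lesssim k^2L^d$. Interpolation on $[L_0,4L_0]$
therefore gives $|c_j(f)|\le Ck^C$. Consequently $|r_f(L)|\le Ck^C$ for $L\le L_0$, which
suffices in that range.
\end{proof}

The coefficients in \eqref{eq:expansion} are uniquely determined by $S_f$. In
particular they are linear in $f$ and independent of $\varphi$.

\begin{theorem}\label{thm:smooth}
Let $a$ be admissible, $\Omega$ a polytope, and $f\in C^\infty(\R)$ with $f(0)=0$. Then
\eqref{eq:expansion} holds with $r_f(L)=O((\log L)^{-q})$ for every $q$, as
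$L\to+\infty$. If $f$ is real analytic, then $r_f(L)=O(L^{-\delta'})$ for some
$\delta'>0$. Moreover $B(f)=\sum_\kappa B_\kappa(f)$, where $B_\kappa$ is a linear
functional, continuous in the topology of $C^\infty[-M,M]$, that depends only on $\Omega$
and on the angular symbol $a_\kappa$.
\end{theorem}
\begin{proof}
Expand $f(x)=\sum_{k\ge1}f_k\,(\mathrm T_k(x/M)-\mathrm T_k(0))$ in Chebyshev polynomials.
The $f_k$ decrease rapidly, and exponentially if $f$ is analytic. The series converges
in $C^1[-M,M]$, so traces can be taken term by term. By Lemma \ref{lem:Phi} and
Proposition \ref{prop:poly}, the resulting series for $c_j$ and $B_\kappa$ converge. For a
small $c>0$, the terms with $k\le c\log L$ contribute $O(L^{-\delta/2})$ to the remainder.
The other terms contribute at most $C\sum_{k>c\log L}k^C|f_k|$.
\end{proof}

For integers $\alpha\ge2$ the function $h_\alpha$ is real analytic on $\R$. These R\'enyi
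entropies are thus covered in every dimension.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projections and their entropy expansion}\label{sec:entropy}

In this section $X=\Z^d$ and the values of $a$ are orthogonal projections. Put
\[
 T_L=(1-\chi_L)A\chi_L,\qquad T_{L,\ell}=(1-\chi_L)A_\ell\chi_L .
\]
Then $T_L^*T_L=W_L-W_L^2$. Since $A_1$ is a constant matrix, $T_{L,1}=0$. By Lemma
\ref{lem:schatten},
\begin{equation}\label{eq:tail}
 [T_L-T_{L,\ell}]_\sigma\lesssim(1+L/\ell)^d .
\end{equation}
Fix $0<\sigma<1$. For $g\in C^1[0,M]$ with $g(0)=0$, and for $T$ of finite rank with
$\|T\|\le M$, let
\[
 \Sigma_g(T)=\sum_jg(s_j(T)),\qquad |g|_\sigma=\sup_{0<s\le M}s^{1-\sigma}|g'(s)| .
\]
The following argument is borrowed from the theory of the spectral shift function, cf.\
\cite{HS}.

\begin{lemma}\label{lem:shift}
$|\Sigma_g(T)-\Sigma_g(T')|\le\sigma^{-1}|g|_\sigma[T-T']_\sigma$.
\end{lemma}
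\begin{proof}
Let $n(s,T)$ be the number of singular values larger than $s$. Then
$\Sigma_g(T)=\int_0^Mg'(s)n(s,T)\,ds$, so it suffices to show
\[
 \int_0^\infty s^{\sigma-1}|n(s,T)-n(s,T')|\,ds\le\sigma^{-1}[T-T']_\sigma
\]
for arbitrary finite rank operators. By the singular value decomposition we may assume
that $T-T'$ has rank one and norm $t$. Then $|n(s,T)-n(s,T')|\le1$. The integral of this
function is $\sum_j|s_j(T)-s_j(T')|$, which is at most $t$ by Mirsky's inequality. As
$s^{\sigma-1}$ decreases, the left-hand side is at most $\int_0^ts^{\sigma-1}\,ds$.
\end{proof}

\subsection{A doubling estimate}

One scale $\ell$ involves about $(L/\ell)^{d-1}$ degrees of freedom. We now gain almost
one power of $L/\ell$ by removing the area term. For a function $\Psi$ of $L$ let
\[
 \cD\Psi(L)=\Psi(2L)-2^{d-1}\Psi(L).
\]
Fix $0<\eps<1$ and put $\omega=d-2+\eps$.

\begin{proposition}\label{prop:doubling}
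Let $\ell\ge1$ be a power of $2$ and
$\Delta_\ell(L)=\Sigma_g(T_{L,2\ell})-\Sigma_g(T_{L,\ell})$. Then
\[
 |\cD\Delta_\ell(L)|\lesssim|g|_\sigma(L/\ell)^\omega,\qquad L\ge\ell .
\]
\end{proposition}
\begin{proof}
Let $R=L/\ell$ and $\rho=R^{\eps/(4d)}$, so that $\rho^{2d}R^{d-2}\log(2R)\lesssim R^\omega$.
Call an operator $U$ \emph{negligible} if $[U]_\sigma\lesssim R^\omega$. Let $\lambda$ run
through $1,2,4,\ldots,\ell$, and put
\[
 A^{(\lambda)}=A_{2\lambda}-A_\lambda,\qquad T^{(\lambda)}=(1-\chi_L)A^{(\lambda)}\chi_L .
\]
Then $T:=T_{L,\ell}$ is the sum of the $T^{(\lambda)}$ with $\lambda<\ell$, and
$T':=T_{L,2\ell}=T+T^{(\ell)}$.

\emph{Step 1: Covering the faces.}
Let $F$ be an open $(d-1)$-simplex of $\cK$. Choose a basis of $\Z^d$ whose first $d-1$
vectors are parallel to $F$. Use the corresponding coordinates $x=(x',x_d)$, with origin
at a vertex of $LF$, and the dual coordinates $\kappa=(\kappa',\kappa_d)$. The kernel of
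$A^{(\lambda)}$ is $\sum_\kappa e^{i\kappa x}G_\kappa(x)$, where
\begin{equation}\label{eq:piece}
 |\partial^\beta G_\kappa|\lesssim\lambda^{-d-|\beta|},\qquad
 \operatorname{supp}G_\kappa\subset\{|x|_\infty\le C_1\lambda\}.
\end{equation}
We take $C_1$ so large that this cube contains the Euclidean ball of radius $2\lambda$, and
we put $I_\lambda=\Z\cap[-C_1\lambda,C_1\lambda]$.

Consider the maximal half-open dyadic cubes $Q\subset\R^{d-1}$ of side $m=m_Q\ge\ell$ that
lie in $LF$ and have distance at least $C_2\ell$ from its boundary. They are disjoint, and
they cover $LF$ up to an $O(\ell)$-neighborhood of its boundary. Those of side $m$ lie
within $O(m)$ of the boundary, so there are $O((L/m)^{d-2})$ of them. Summing over all $F$,
\begin{equation}\label{eq:whitney}
 \sum_Q(m_Q/\ell)^{d-2}\lesssim R^{d-2}\log(2R).
\end{equation}
We call $\wh Q=(Q\cap\Z^{d-1})\times I_\ell$ a \emph{plate}. By Lemma \ref{lem:cones}.b) we
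can fix $C_2$ so large that all plates are disjoint and that, within distance $2\ell$ of a
plate, $L\Omega$ coincides with $\R^{d-1}\times J$. Here $J$ depends only on $F$ and is a
union of some of the sets $(-\infty,0)$, $\{0\}$, $(0,+\infty)$.

\emph{Step 2: The periodic model.}
Let $T_J^{(\lambda)}=(1-1_J)A^{(\lambda)}1_J$, with $1_J$ acting in $x_d$. Its kernel vanishes
unless $x_d,y_d\in I_\lambda$. For a function $u$ on $\wh Q$, let $u^\per$ be the extension
that is $m$-periodic in $x'$ and vanishes for $x_d\notin I_\ell$. Put
\[
 \wt T^{(\lambda)}u=1_{\wh Q}\,T_J^{(\lambda)}u^\per .
\]
Take the direct sum over all plates, extend by zero, and define $\wt T$, $\wt T'$ by summing
over $\lambda<\ell$ and $\lambda\le\ell$, respectively. On each plate these are compressions of
the convolutions induced by $A_\ell$ and $A_{2\ell}$ on $(\Z/m\Z)^{d-1}\times\Z$. Their norms
are therefore at most $M$.

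Let $\Pi_Q$ be the orthogonal projection in $\ell^2(Q\cap\Z^{d-1})$ onto the span of those
$m$-periodic characters $e^{i\eta x'}$ for which $|\eta-\kappa'|_\infty\le\rho/\ell$ modulo
$2\pi$, for some $\kappa\in Z$. Let $\Pi=\bigoplus_Q\Pi_Q\otimes1_{I_\ell}$ and
$\Pi^\perp=1-\Pi$. Then $\Pi$ commutes with all $\wt T^{(\lambda)}$.

\emph{Step 3: The operators $(T-\wt T)\Pi$, $\Pi(T-\wt T)$ and their primed versions are
negligible.}
For $u$ supported in a plate, and with $1_Q$ acting in $x'$,
\begin{equation}\label{eq:defect}
 (T^{(\lambda)}-\wt T^{(\lambda)})u
 =(1-1_Q)T_J^{(\lambda)}1_Qu^\per-1_QT_J^{(\lambda)}(1-1_Q)u^\per .
\end{equation}
This involves only the values of $u^\per$ on $\partial_\lambda Q\times I_\lambda$, where
$\partial_\lambda Q$ is the set of lattice points within sup-distance $C_1\lambda$ of
$\partial Q$. Let $Y$ be the operator $w\mapsto1_{\partial_\lambda Q}(\Pi_Qw)^\per$.

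Expand the kernel \eqref{eq:piece} in a Fourier series in $y_d$ alone, as in Lemma
\ref{lem:schatten}. This gives
\[
 A^{(\lambda)}(1\otimes1_{I_\lambda})
 =\sum_{\kappa\in Z}\sum_{n\in\Z}U_{\kappa,n}(1\otimes v_{\kappa,n}),
\]
where the $v_{\kappa,n}$ are functionals of norm one on $\ell^2(I_\lambda)$. The operator
$U_{\kappa,n}:\ell^2(\Z^{d-1})\to\ell^2(\Z^d)$ has a kernel of size
$O(\spk n^{-q}\lambda^{1/2-d})$, supported in $|x'-y'|+|x_d|\lesssim\lambda$. By Schur's test,
$\|U_{\kappa,n}\|\lesssim\spk n^{-q}$ for every $q$. Since $1_Q$ acts only in $x'$ and $1_J$
only in $x_d$, it follows from \eqref{eq:defect} that
\[
 \big[(T^{(\lambda)}-\wt T^{(\lambda)})(\Pi_Q\otimes1_{I_\ell})\big]_\sigma\lesssim[Y]_\sigma .
\]

In the basis of characters, $Y$ has the matrix $m^{-(d-1)/2}e^{i\eta x'}$. Split its columns
into $|Z|$ groups according to $\kappa$. Each group has $O((m\rho/\ell)^{d-1})$ elements.
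Split $\partial_\lambda Q$ into $O((m/\ell)^{d-2}\rho^{d-1})$ sets of sup-diameter at most
$\ell/\rho$. Each of them has $O(\lambda\ell^{d-2})$ points. Consider one of the resulting
blocks, and let $z$ be one of its points. Up to unimodular factors depending only on the
row or only on the column, its entries are
\[
 m^{-(d-1)/2}e^{i(\eta-\kappa')(x'-z)}
 =m^{-(d-1)/2}\sum_\beta\frac{i^{|\beta|}}{\beta!}(\eta-\kappa')^\beta(x'-z)^\beta .
\]
The term with index $\beta$ is a matrix of rank at most one and of norm
$\lesssim(\rho^{d-1}\lambda/\ell)^{1/2}/\beta!$. Hence
\[
 [Y]_\sigma\lesssim\rho^{2d}(m/\ell)^{d-2}(\lambda/\ell)^{\sigma/2}.
\]
The last factor is summable over $\lambda\le\ell$, uniformly in $\ell$. By \eqref{eq:whitney},
$(T-\wt T)\Pi$ and $(T'-\wt T')\Pi$ are negligible. The same argument applies to the adjoints
of $T$ and $T'$, with $J$ replaced by its complement.

\emph{Step 4: The operator $T^{(\ell)}\Pi^\perp$ is negligible.}
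The column of $T^{(\ell)}-\wt T^{(\ell)}$ at a lattice point $y$ vanishes unless $y$ is within
$O(\ell)$ of some $\partial Q\times\{0\}$ or of the dilated $(d-2)$-skeleton of $\cK$. For $y$ in
a plate this follows from \eqref{eq:defect}. For other $y$ it follows from Step 1, because
a non-zero column of $T^{(\ell)}$ requires $y$ to be within $2\ell$ of the dilated
$(d-1)$-skeleton. By \eqref{eq:whitney}, the exceptional points can be split into
$O(R^{d-2}\log(2R))$ sets $G$ of diameter at most $\ell$. Lemma \ref{lem:schatten} gives
\[
 [T^{(\ell)}1_G]_\sigma+[\wt T^{(\ell)}1_G]_\sigma\lesssim1
\]
for any such set. Indeed, since $m\ge\ell$, only boundedly many plates and periodic copies
contribute to the second term. So $T^{(\ell)}-\wt T^{(\ell)}$ is negligible. The same bound,
with $\sigma/2$ in place of $\sigma$, shows $[\wt T^{(\ell)}]_{\sigma/2}\lesssim R^{d-1}$.

On a character $e^{i\eta x'}$ annihilated by $\Pi_Q$, the operator $\wt T^{(\ell)}$ acts as a
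matrix indexed by $I_\ell$. By \eqref{eq:piece} and summation by parts in $x'$, its entries
are $O(\ell^{-1}\rho^{-q})$ for every $q$. Thus $\|\wt T^{(\ell)}\Pi^\perp\|\lesssim\rho^{-q}$, and
for $q$ large
\[
 [\wt T^{(\ell)}\Pi^\perp]_\sigma
 \le\|\wt T^{(\ell)}\Pi^\perp\|^{\sigma/2}\,[\wt T^{(\ell)}]_{\sigma/2}\lesssim1 .
\]

\emph{Step 5: Conclusion.}
Since $\Pi$ commutes with $\wt T$,
\[
 T-\big(\wt T\Pi\oplus\Pi^\perp T\Pi^\perp\big)=(T-\wt T)\Pi+\Pi(T-\wt T)\Pi^\perp .
\]
This is negligible by Step 3, and likewise for $T'$. By Step 4, $\Pi^\perp(T'-T)\Pi^\perp$ is
negligible as well. Lemma \ref{lem:shift} now gives
\[
 \Delta_\ell(L)=\Sigma_g(\wt T'\Pi)-\Sigma_g(\wt T\Pi)+O(|g|_\sigma R^\omega).
\]
The main term is a sum over the plates. For fixed $g$, $\ell$ and $\rho$, the contribution of a
plate depends only on $F$ and $m_Q$.

Repeat the argument for $2L$, with the same $\rho$ and with the following cubes: dilate each
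$Q$ by $2$ and divide the result into $2^{d-1}$ cubes of side $m_Q$. This family is disjoint,
keeps the distance $C_2\ell$ from the boundary of $2LF$, covers $2LF$ up to an
$O(\ell)$-neighborhood of that boundary, and satisfies \eqref{eq:whitney}. Nothing else was
used. The new main term is exactly $2^{d-1}$ times the old one.
\end{proof}

\subsection{Entropy expansions}

Let $g$ be an even polynomial in $\cP_k$. Then $f(x)=g(\sqrt{x(1-x)})$ belongs to $\cP_k$, and
$S_f(L)=\Sigma_g(T_L)$. For such $f$ the bounds of Proposition \ref{prop:poly} improve.

\begin{lemma}\label{lem:improved}
If $|g|_\sigma\le1$, then $c_d(f)=0$ and, for $1\le j<d$ and all $L\in\N$,
\begin{gather*}
 |c_j(f)|+|B(f)|\lesssim k^\omega,\qquad |c_0(f)|\lesssim k^{\omega+1},\\
 |c_0(f)+r_f(L)|\lesssim k^\omega\log(2L),\qquad |r_f(L)|\le C^kL^{-\delta}.
\end{gather*}
\end{lemma}
\begin{proof}
We have $|f|\lesssim1$ on $[0,1]$, hence $\|f\|\le C^k$. So the last estimate is contained in
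Proposition \ref{prop:poly}.

Let $\Psi_n(L)=\Sigma_g(T_{L,2^n})$. Sum Proposition \ref{prop:doubling} over the powers of $2$
between $2^n$ and $L$, and treat the rest by \eqref{eq:tail} and Lemma \ref{lem:shift}. This
gives
\[
 |\cD S_f(L)-\cD\Psi_n(L)|\lesssim(2^{-n}L)^\omega,\qquad L\ge2^n .
\]
As $\Psi_0=0$, we get $|\cD S_f(L)|\lesssim L^\omega$, and therefore $c_d(f)=0$.

The function $\Psi_n$ is the trace of a polynomial of degree at most $k/2$ in
$T_{L,2^n}^*T_{L,2^n}$. By Lemma \ref{lem:ehrhart} it is a polynomial in $L$ for
$L\ge C_0k2^n$. So Lemma \ref{lem:matching} applies to $\cD S_f$, with $L_0=C_0k$, $Q_0=0$ and
$\eps_n=Ck^\omega$. It yields numbers $c_j'=O(k^{\omega-j})$ such that
\[
 \Big|\cD S_f(L)-\sum_{j=1}^dc_j'L^j\Big|\lesssim k^\omega\log(2L)
\]
for $L\ge L_0$. For $L\le L_0$ this holds too, since every term is then $O(k^\omega)$. Comparison
with \eqref{eq:expansion} shows $c_j'=(2^j-2^{d-1})c_j(f)$.

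Put $\Theta(L)=S_f(L)-\sum_{j\ge1}c_j(f)L^j$. We have just shown that
$|\cD\Theta(L)|\lesssim k^\omega\log(2L)$. For fixed $f$, $\Theta$ grows at most logarithmically.
Hence
\[
 |\Theta(L)|=\Big|\sum_{m\ge0}2^{-(d-1)(m+1)}\cD\Theta(2^mL)\Big|\lesssim k^\omega\log(2L).
\]
The bounds for $c_j(f)$ with $j\le d-2$ follow from those for $c'_j$. The bound for $c_{d-1}(f)$
then follows by taking $L=1$, as $|S_f(1)|\lesssim1$. Now recall that
$\Theta(L)=B(f)\log L+c_0(f)+r_f(L)$. Letting $L\to+\infty$ gives the bound for $B(f)$, and thus
the one for $c_0(f)+r_f(L)$. Finally, choose $L$ with $\log L\lesssim k$ and $C^kL^{-\delta}\le1$
to bound $c_0(f)$.
\end{proof}

\begin{theorem}\label{thm:entropy}
Let $a$ be an admissible projection-valued symbol on $\T^d$, let $\Omega$ be a polytope with
vertices in $\Z^d$, and let $\alpha>(d-2)/2$. Then, for every $\eps'>0$,
\[
 \Tr h_\alpha(W_L)=\sum_{j=1}^{d-1}c_jL^j+B_\alpha\log L+c_0
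 +O\big((\log L)^{d-1-2\alpha+\eps'}\big)
\]
as $L\to+\infty$ in $\N$. The coefficient $B_\alpha$ depends only on $\alpha$, $\Omega$ and the
angular symbols of $a$.
\end{theorem}
\begin{proof}
For $|s|\le1/2$ put $x=(1-\sqrt{1-4s^2})/2$ and $g(s)=h_\alpha(x)$, so that $s^2=x(1-x)$. Since
$h_\alpha$ is analytic in $(0,1)$ and even about $1/2$, the function $g$ extends to an even
function that is smooth on $\R\setminus\{0\}$. Near $s=0$,
\[
 (1-\alpha)g(s)=\alpha\log(1-x)+\log\big(1+|s|^{2\alpha}(1-x)^{-2\alpha}\big)
\]
if $\alpha\ne1$, and $g(s)=-\log(1-x)-x\log(s^2/(1-x)^2)$ if $\alpha=1$. Let $0<\gamma<2\alpha$ be
non-integer. Then $g$ is a smooth function plus a function whose $j$-th derivative is
$O(|s|^{\gamma-j})$ for all $j$. Therefore $u(s)=sg'(s)$ belongs to the H\"older class $C^\gamma$,
and $u(0)=0$.

Choose $\gamma$ close to $2\alpha$, and $\sigma$, $\eps$ small, in such a way that
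$\vartheta=\gamma-\sigma-\omega$ satisfies
\[
 \vartheta>0,\qquad\vartheta\ne1,\qquad 1-\vartheta\le d-1-2\alpha+\eps' .
\]
By Jackson's theorem, $u=\sum_{n\ge1}u_n$ with polynomials $u_n$ of degree at most $2^n$ and
$|u_n|\lesssim2^{-n\gamma}$ on $[-2M,2M]$. We may take them even and vanishing at $0$. Bernstein's
inequality gives $|u_n(s)|\lesssim2^{-n\gamma}\min(1,2^n|s|)$ on $[-M,M]$. The even polynomials
$g_n(s)=\int_0^su_n(t)\,dt/t$ thus satisfy
\[
 |g_n|_\sigma\lesssim2^{-n(\gamma-\sigma)},\qquad g=\sum_ng_n\quad\text{on }[0,M].
\]
With $f_n(x)=g_n(\sqrt{x(1-x)})$ we have $h_\alpha=\sum_nf_n$ on $[0,1]$. The $f_n$ do not depend on
$a$. By Lemma \ref{lem:improved}, the terms of
\begin{equation}\label{eq:series}
 c_j=\sum_nc_j(f_n)\quad(j\ge1),\qquad B_\alpha=\sum_nB(f_n)
\end{equation}
are $O(2^{-n\vartheta})$, so these series converge.

It remains to estimate $\sum_n(c_0(f_n)+r_{f_n}(L))$. Fix a small $c>0$. The terms with
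$2^n>c\log L$ are $O(2^{-n\vartheta}\log L)$, and their sum is $O((\log L)^{1-\vartheta})$. For
$2^n\le c\log L$, the remainders $r_{f_n}(L)$ add up to $O(L^{-\delta/2})$, while
$|c_0(f_n)|\lesssim2^{n(1-\vartheta)}$. The sum of these $c_0(f_n)$ is therefore
$c_0+O((\log L)^{1-\vartheta})$, with $c_0=\sum_nc_0(f_n)$ if $\vartheta>1$ and $c_0=0$ if
$\vartheta<1$.
\end{proof}

\begin{remark}\label{rem:sharp}
\rm The threshold cannot be lowered, even for smooth symbols. Take $\Omega=[0,1]^d$ and
\[
 a(\xi)=\frac12\begin{pmatrix}1+\cos\xi_2&e^{i\xi_1}\sin\xi_2\\
 e^{-i\xi_1}\sin\xi_2&1-\cos\xi_2\end{pmatrix}.
\]
Then $W_L$ consists of $(L+1)^{d-2}$ copies of a planar operator. In each copy, the first
component in the column $x_1$ is coupled only to the second component in the column $x_1+1$.
This gives $L$ pairs of columns and two unpaired ones. A pair is unitarily equivalent to the
truncation of
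$\frac12\big(\begin{smallmatrix}1&e^{-i\xi_2}\\e^{i\xi_2}&1\end{smallmatrix}\big)$ and has entropy
$2\log2$. An unpaired column gives a tridiagonal Toeplitz matrix. Hence
\[
 \Tr h_\alpha(W_L)=2(L+1)^{d-2}\Big(L\log2+\sum_{j=1}^{L+1}
 h_\alpha\Big(\sin^2\frac{\pi j}{2L+4}\Big)\Big).
\]
Let $2\alpha\notin\N$. By the Euler--Maclaurin formula for end-point singularities \cite{Navot},
the last sum is a constant multiple of $L+2$ plus
\[
 \frac{2\zeta(-2\alpha)}{1-\alpha}\Big(\frac\pi{2L}\Big)^{2\alpha}(1+o(1)).
\]
The resulting term of order $L^{d-2-2\alpha}$ rules out the expansion whenever $2\alpha<d-2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dirac points and the corner law}\label{sec:corner}

Now let $d=2$. A \emph{polygon} is a bounded set whose boundary consists of finitely many
disjoint simple closed polygonal curves. The Dirac projection is
\[
 a_D(\xi)=\frac12\begin{pmatrix}1&-\bar z/|z|\\-z/|z|&1\end{pmatrix},\qquad z=\xi_1+i\xi_2 .
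\]
We call $\kappa$ a \emph{Dirac point} with velocity matrix $V_\kappa\in\mathrm{GL}(2,\R)$ if, after
conjugation by a constant unitary, $a_\kappa(\xi)$ is the direct sum of $a_D(V_\kappa\xi)$ and a
constant projection.

In Lemma \ref{lem:fermi} this happens whenever $\dim\ker H(\kappa)=2$. Indeed, $H_\kappa$ is odd and
invertible on the connected set $\R^2\setminus\{0\}$, so it has one eigenvalue of each sign. Its
traceless part is then an injective linear function of $\xi$ with the same spectral projections,
and a constant unitary makes it off-diagonal.

Every $V$ occurs for a lattice symbol $a^V$ with a single Dirac point. It suffices to apply Lemma
\ref{lem:fermi} to the Wilson Hamiltonian
\[
 \begin{pmatrix}w&\bar z\\z&-w\end{pmatrix},\qquad
 z=V(\sin\xi_1,\sin\xi_2)\in\R^2=\C,\quad w=2-\cos\xi_1-\cos\xi_2 .
\]

\subsection{The corner function}

For a polygon $\Omega\subset\R^2$, write $B_D(\Omega;f)$ for the functional $B_\kappa(f)$ that belongs
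to the angular symbol $a_D$. Constant summands and constant unitaries do not affect
$\Phi_\kappa$. A linear change of variables in Theorem \ref{thm:smooth}, with $X=\R^2$, therefore
shows that at a Dirac point
\begin{equation}\label{eq:linear}
 B_\kappa(f)=B_D(V_\kappa^{-\top}\Omega;f).
\end{equation}

\begin{lemma}\label{lem:additive}
For every polynomial $f$ with $f(0)=0$ there are functions $b_n$ on $(0,2\pi)$ such that, for every
polygon with interior angles $\theta_v$,
\[
 B_D(\Omega;f)=\lim_{n\to+\infty}\frac1{\log2^n}\sum_vb_n(\theta_v).
\]
\end{lemma}
\begin{proof}
Take $X=\R^2$, $a=\varphi a_D$ and $\ell=2^n$. For a measurable set $\Lambda$, let $\varrho_\Lambda(x)$
be the matrix trace of the kernel of $f(1_\Lambda A_\ell1_\Lambda)$ at $(x,x)$. It depends only on
$\Lambda$ within a fixed distance of $x$. It is covariant under translations and rotations, because
a rotation acts on $a$ by a constant unitary conjugation. Put
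$\varrho'_\Lambda=\varrho_\Lambda-\varrho_{\R^2}1_\Lambda$.

Let $\Gamma$ be a sector of angle $\theta$ with apex $0$ and with boundary rays in the directions
$e_1,e_2$. Let $\Gamma_i$ be the half-plane that coincides with $\Gamma$ near the $i$-th open ray.
Define
\[
 b_n(\theta)=\int_{\R^2}\Big(\varrho'_\Gamma
 -\sum_{i=1}^21_{\{x\cdot e_i>0\}}\varrho'_{\Gamma_i}\Big)\,dx ;
\]
the integrand is bounded and compactly supported.

For each edge of $L\Omega$, subtract from $\varrho'_{L\Omega}$ the corresponding half-plane density,
restricted to the strip perpendicular to the edge. For large $L$, what remains is a sum of copies
of the above integrands, one at each vertex. Thus $S_f(L,\ell)$ is a multiple of $L^2$, plus a
multiple of $L$, plus $\sum_vb_n(\theta_v)$. Now apply \eqref{eq:coefficients}.
\end{proof}

To single out one angle we use the polygons
\[
 \Omega_1=[0,2]\times[0,1],\quad\Omega_2=[0,1]\times[0,2],\quad
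 \Omega_0=\Omega_1\cap\Omega_2,\quad\Omega_3=\Omega_1\cup\Omega_2 .
\]
For $0<\theta<\pi$, let $G_\theta$ be the linear map that fixes $(1,0)$ and sends $(0,1)$ to
$(\cos\theta,\sin\theta)$. The parallelograms $G_\theta\Omega_i$, $i\le2$, all have the same four
angles. The hexagon $G_\theta\Omega_3$ has these four and, in addition, $\theta$ and $2\pi-\theta$.

\begin{definition}\label{def:corner}
For $0<\theta<\pi$ put
\[
 \fa(\theta;f)=\tfrac12\big(B_D(G_\theta\Omega_0;f)-B_D(G_\theta\Omega_3;f)\big),
\]
and let $\fa(\pi;f)=0$ and $\fa(2\pi-\theta;f)=\fa(\theta;f)$. The \emph{corner function} is
$\fa_\alpha(\theta)=\sum_n\fa(\theta;f_n)$, with $f_n$ as in \eqref{eq:series}.
\end{definition}

By \eqref{eq:linear}, the series is half the difference of the series \eqref{eq:series} for
$\Omega_0$ and $\Omega_3$, taken for the symbol $a^V$ with $V^{-\top}=G_\theta$. So it converges, and its
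sum does not depend on the choice of the $f_n$.

\begin{theorem}\label{thm:corner}
Let $a$ be an admissible projection-valued symbol on $\T^2$ whose singular points are Dirac points.
Let $\Omega$ be a closed polygon with vertices $v\in\Z^2$, and let $\theta_{\kappa,v}$ be the interior
angles of $V_\kappa^{-\top}\Omega$. Then, for all $\alpha>0$ and $\eps>0$,
\[
 \Tr h_\alpha(W_L)=c_1L-\sum_{\kappa\in Z}\sum_v\fa_\alpha(\theta_{\kappa,v})\log L+c_0
 +O\big((\log L)^{1-2\alpha+\eps}\big)
\]
as $L\to+\infty$ in $\N$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:entropy} and \eqref{eq:series}, it suffices to show
$B(f)=-\sum_{\kappa,v}\fa(\theta_{\kappa,v};f)$ for $f=f_n$. In this proof we indicate the polygon in
the notation and omit $f$.

Let $Q$ be a closed lattice square containing $\Omega$ in its interior, and let
$\Omega'=Q\setminus\Omega$. Planar polygons can be triangulated without new vertices, so $\Omega'$ is
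a polytope in the sense of Section \ref{sec:polytopes}. The angles of $V_\kappa^{-\top}\Omega'$ are
those of $V_\kappa^{-\top}Q$ together with the $2\pi-\theta_{\kappa,v}$. By Lemma \ref{lem:additive} and
Definition \ref{def:corner},
\[
 \lim_{n\to+\infty}\frac{b_n(\theta)+b_n(2\pi-\theta)}{\log2^n}=-2\fa(\theta;f).
\]
Hence \eqref{eq:linear} and Lemma \ref{lem:additive} give
\begin{equation}\label{eq:hole}
 B(\Omega)+B(\Omega')-B(Q)=-2\sum_{\kappa,v}\fa(\theta_{\kappa,v};f).
\end{equation}

On the other hand, let $\ell=cL$ with $c>0$ small. Then
\[
 T_{L,\ell}(\Omega')=T_{L,\ell}(Q)\oplus T_{L,\ell}(\Omega)^*,
\]
where the two summands act in disjoint neighborhoods of $L\partial Q$ and $L\partial\Omega$. By
\eqref{eq:tail} and Lemma \ref{lem:shift}, the trace $S_f(L)$ for $\Omega'$ equals the sum of the
traces for $Q$ and $\Omega$, up to $O(1)$. Thus $B(\Omega')=B(Q)+B(\Omega)$. Inserting this in
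\eqref{eq:hole} finishes the proof.
\end{proof}

\subsection{Positivity}

It remains to see that the logarithm is really there. The use of strong subadditivity to
determine the sign of a corner term is due to Hirata and Takayanagi \cite{HT}. We use a
determinant inequality instead, which also gives strictness.

\begin{theorem}\label{thm:positive}
If $0<\alpha\le1$ and $\theta\ne\pi$, then $\fa_\alpha(\theta)>0$.
\end{theorem}
\begin{proof}
We may assume $\theta<\pi$. Take the lattice symbol $a^V$ with $V^{-\top}=G_\theta$. Let $S^i_f(L)$ be
the trace for $\Omega_i$, and put
\[
 \mathcal I_f(L)=S_f^1(L)+S_f^2(L)-S_f^0(L)-S_f^3(L).
\]
For $f(x)=x^k$, the quantity $-\mathcal I_f(L)$ is a sum of products of kernels along the closed
paths of length $k$ in $L\Omega_3$ that visit both $\Lambda_1=L(\Omega_1\setminus\Omega_2)$ and
$\Lambda_2=L(\Omega_2\setminus\Omega_1)$. If $A$ is replaced by $A_\ell$, these paths stay within
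$O(k\ell)$ of the point $(L,L)$, and the sum is independent of $L$ for large $L$. By
\eqref{eq:coefficients}, the terms of order $L^2$ and $L$ cancel in $\mathcal I_f$ for all
polynomials $f$. Through the series in the proofs of Theorems \ref{thm:smooth} and
\ref{thm:entropy}, they also cancel for smooth $f$ and for $h_\alpha$. In the same way, Lemma
\ref{lem:additive} shows that the three rectangles have the same logarithmic coefficient.
Therefore
\begin{equation}\label{eq:cmi}
 \lim_{L\to+\infty}\frac{\mathcal I_f(L)}{\log L}=2\fa(\theta;f)\quad(f\text{ smooth}),\qquad
 \lim_{L\to+\infty}\frac{\mathcal I_{h_\alpha}(L)}{\log L}=2\fa_\alpha(\theta).
\end{equation}

For $f_*(x)=x(1-x)$ we have, with the Hilbert--Schmidt norm,
\[
 \mathcal I_{f_*}(L)=2\sum_{x\in\Lambda_1\cap\Z^2}\ \sum_{y\in\Lambda_2\cap\Z^2}|K(x-y)|^2 .
\]
Away from the origin, the off-diagonal entries of the kernel of $a_D(D)$ are non-zero multiples
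of $(x_1\pm ix_2)|x|^{-3}$. So Lemma \ref{lem:kernel} gives $|K(x)|\gtrsim|x|^{-2}$ for large $|x|$.
Each large dyadic distance from $(L,L)$, up to $L$, then contributes at least a fixed positive
amount to the sum. Hence $\fa(\theta;f_*)>0$.

Next, for $0<\tau<1$ let
\[
 \phi_\tau(x)=\log(1-x+\tau x)+\log(1-x+x/\tau)
 =\log\Big(1+\frac{(1-\tau)^2}\tau f_*(x)\Big)
\]
on $[0,1]$, extended smoothly to $\R$. The Hadamard--Fischer inequality \cite[Section 7.8]{HJ}
states that the principal submatrices of a positive definite matrix $U$ satisfy
\[
 \det U_{J_1}\det U_{J_2}\ge\det U_{J_1\cap J_2}\det U_{J_1\cup J_2}.
\]
Apply it to $U=1-W_L+\tau^{\pm1}W_L$ on $L\Omega_3\cap\Z^2$. This yields
$\mathcal I_{\phi_\tau}(L)\ge0$. As $\tau\to1$, the second expression for $\phi_\tau$ makes sense on
$[-M,M]$, and $\tau(1-\tau)^{-2}\phi_\tau\to f_*$ in $C^\infty[-M,M]$. So $\fa(\theta;\phi_\tau)\ge0$ for all
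$\tau$, with strict inequality for $\tau$ close to $1$.

Finally, we claim that
\begin{equation}\label{eq:mixture}
 h_\alpha(x)=\int_0^1\phi_\tau(x)\,w_\alpha(\tau)\,d\tau,\qquad0\le x\le1,
\end{equation}
with a strictly positive function $w_\alpha$. For $\alpha=1$ this holds with
$w_1(\tau)=(1-\tau)^{-2}$, as one sees by substituting $\tau=t/(1+t)$ and integrating. For $\alpha<1$,
Cauchy's formula on $\C\setminus(-\infty,0]$ gives
\[
 \frac{\alpha y^{\alpha-1}}{1+y^\alpha}=\int_0^\infty\frac{d\nu(\tau)}{y+\tau},\qquad
 d\nu(\tau)=\frac{\alpha\sin\pi\alpha}{\pi(\tau^\alpha+2\cos\pi\alpha+\tau^{-\alpha})}\,
 \frac{d\tau}\tau .
\]
The measure $\nu$ is invariant under $\tau\mapsto1/\tau$, and letting $y\to+\infty$ shows that its mass
is $\alpha$. Integrate in $y$ from $0$ to $x/(1-x)$ and add $\alpha\log(1-x)$. The result is
\[
 (1-\alpha)h_\alpha(x)=\int_0^\infty\log(1-x+x/\tau)\,d\nu(\tau)=\int_0^1\phi_\tau(x)\,d\nu(\tau),
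\]
which is \eqref{eq:mixture}. By \eqref{eq:cmi}, \eqref{eq:mixture} and Fatou's lemma,
\[
 \fa_\alpha(\theta)\ge\int_0^1\fa(\theta;\phi_\tau)\,w_\alpha(\tau)\,d\tau>0 .\qedhere
\]
\end{proof}

\begin{remark}
\rm For graphene, $H(\xi)$ is the off-diagonal $2\times2$ matrix with entries
$1+e^{i\xi_1}+e^{i\xi_2}$ and its conjugate. There are two Dirac points,
$\kappa=\pm(2\pi/3,-2\pi/3)$, and at both $|V_\kappa\xi|^2=\xi_1^2-\xi_1\xi_2+\xi_2^2$. The dual form is
proportional to $x_1^2+x_1x_2+x_2^2$, the Euclidean metric of the honeycomb lattice. So the von
Neumann entropy of the unit cells in a dilated lattice polygon with Euclidean angles $\theta_v\ne\pi$
is
\[
 S_1(L)=c_1L-2\sum_v\fa_1(\theta_v)\log L+c_0+o(1),\qquad\fa_1(\theta_v)>0 .
\]
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
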